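# Short proofs of the Cholak–Dzhafarov–Soskova theorems on introreducibility and Mathias generics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cholak, Dzhafarov and Soskova proved that some infinite $\Delta^0_3$ set has no introreducible subset of the same degree. We derive this, and their non-coding theorem for Mathias generics, from one greedy search that diagonalizes at the least element of the reservoir. We also prove, without priorities or backtracking, their theorem that for $n\ge3$ every $n$-generic over a countable Turing ideal computes an $n$-generic over the computable sets.

## 1. Introduction

An infinite set is *introreducible* if each of its infinite subsets computes it. Write $[G]$ for the ideal of $G$-computable sets and $\mathit{COMP}$ for the ideal of computable sets. Genericity always refers to Mathias forcing and is defined in Section 2.

The headline result of Cholak, Dzhafarov and Soskova [2] is Theorem A, which extends an unpublished result of Groszek and Slaman on moduli. Their two theorems about generics are B and C. We prove all three at full strength.

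**Theorem A** ([2, Proposition 4.7]). *There is an infinite $\Delta^0_3$ set $G$ with no introreducible subset of the same degree. In fact, every infinite $G$-computable subset of $G$ has an infinite subset that does not compute $G$.*

**Theorem B** ([2, Theorem 4.5 and Proposition 4.6]). *Let $\mathcal I$ be a countable Turing ideal and let $G$ be $3$-$\mathcal I$-generic. Then no $3$-$[G]$-generic subset of $G$ computes $G$. The same conclusion holds for the $\Delta^0_3$ set $G$ constructed for Theorem A.*

**Theorem C** ([2, Theorem 5.6]). *Let $\mathcal I$ be a countable Turing ideal and let $n\ge3$. Every $n$-$\mathcal I$-generic computes an $n$-$\mathit{COMP}$-generic.*

### Previous work

To my knowledge, the proofs in [2] are the only ones in the literature. Greenberg, Harrison-Trainor, Patey and Turetsky [4, Proposition 3.8 and Corollary 3.9] give a short construction of a set with no introreducible subset at all. That construction cannot give Theorem A, since every infinite hyperarithmetic set has an introreducible subset (Jockusch [5]). Cintioli [3] recently proved that every infinite introenumerable set has a uniformly introreducible subset, which is a result in the opposite direction.

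### What is new

The contribution of this paper is the proofs.

**Theorems A and B.** The proofs in [2] rest on a density lemma (Lemma 4.4 there). It introduces "good" conditions, applies a functional twice to obtain four nested reservoirs, and extracts a diagonalization point from the output. It also carries along a finite piece of a second set under construction. Theorem A is then proved by building $G$ simultaneously with infinitely many of its subsets. Theorem B uses the forcing relation and a separate uniformization result (Proposition 4.2 there).

We isolate a property of $G$ alone, stated in terms of enumeration operators, that implies both theorems. Because these operators are monotone, one search and one new reservoir suffice, and the diagonalization point can be fixed in advance. No second set is built alongside $G$, and no forcing relation is needed.

**Theorem C.** The proof in [2] maintains a list of putative conditions. It retests the list at every stage, discards and repairs it after a failure, and attends to the least requirement that appears to need attention. The verification is an induction on requirements.

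We arrange that every natural number names a genuine computable extension of the current condition. A wrong guess therefore does no harm, nothing is ever retracted, and each requirement is verified on its own.

### Ideas taken from elsewhere

Using the output of a functional as the next reservoir comes from [2]. Diagonalizing only against negative answers appears, non-effectively, in [4, Proposition 3.8]. Lemma 4 is a version of a standard finite-extension argument; compare [5, Theorem 5.3] and [4, Section 3.1]. Reading iterated limits off blocks of a generic comes from [1, Theorem 5.2] and is also used in [2]. Listing the computable functions by running programs against a fast-growing clock goes back to Jockusch [6].

No result of these papers is used below. We need only textbook facts: Post's theorem, the padding lemma and the limit lemma.

## 2. Definitions

For $X\subseteq\omega$, let $X_{>x}=\{y\in X:y>x\}$. For finite $F$, let $X_{>F}=X_{>\max F}$, where $\max\emptyset=-1$.

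A finite set $F$ used as an oracle stands for its characteristic string of length $\max F+1$. Thus a computation from an infinite set converges exactly when it converges from some finite initial segment of that set. Turing functionals are $\{0,1\}$-valued.

A *condition* is a pair $(D,S)$ consisting of a finite *stem* $D$ and an infinite *reservoir* $S$, with $\max D<\min S$. It is *extended* by $(D',S')$, written $(D',S')\le(D,S)$, if $D\subseteq D'\subseteq D\cup S$ and $S'\subseteq S$. A set $X$ *satisfies* $(D,S)$ if $D\subseteq X\subseteq D\cup S$. It *meets* a collection $\mathcal C$ of conditions if it satisfies a member of $\mathcal C$. It *avoids* $\mathcal C$ if it satisfies a condition with no extension in $\mathcal C$.

As in [2], a countable ideal $\mathcal I$ comes with an exact pair $A_0,A_1$, so that $\mathcal I$ consists of the sets computable from both. Put $Z=A_0\oplus A_1$. For $\mathit{COMP}$ we take $Z=\emptyset$.

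When forcing over $\mathcal I$ we use only *$\mathcal I$-conditions*, those with $S\in\mathcal I$. Such a condition is coded by $D$ together with indices computing $S$ from $A_0$ and from $A_1$. The oracle $Z''$ decides whether a number is a code, and whether one coded condition extends or equals another. Hence, for $n\ge3$, whether a collection is $\Sigma^0_n(Z)$ does not depend on whether we list some or all of the codes of its members.

A set is *$n$-$\mathcal I$-generic* if it meets or avoids every $\Sigma^0_n(Z)$ collection of $\mathcal I$-conditions. We use the following standard fact.

**Fact 1.** *Let $n\ge3$ and let $G$ be $n$-$\mathcal I$-generic. Then $G$ is infinite. If $G$ satisfies $p$, and $\mathcal C$ is $\Sigma^0_n(Z)$ and dense below $p$, then $G$ satisfies an extension of $p$ in $\mathcal C$.*

*Proof.* For each $k$, the conditions with $|D|\ge k$ cannot be avoided, so $G$ is infinite. Any two conditions $(D,S)$ and $(D',S')$ satisfied by $G$ therefore have the common extension $(D\cup D',S\cap S')$. So $G$ cannot avoid $\{q\in\mathcal C:q\le p\}$, and must meet it. ∎

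## 3. Proofs of Theorems A and B

An *enumeration operator* $\Gamma$ is a c.e. set of pairs $(x,F)$ with $F$ finite. It acts by
$$\Gamma(X)=\{x:(x,F)\in\Gamma\text{ for some }F\subseteq X\}.$$
Say that $B$ *certifies* $G$ via $\Gamma$ if, for every $x$,
$$x\notin G\iff x\in\Gamma(B_{>x}).\tag{1}$$
Call an infinite set $G$ *uncertified* if no infinite $G$-computable subset of $G$ certifies $G$ via any $\Gamma$.

We first produce uncertified sets, and then show that every uncertified set has the properties in Theorems A and B.

### 3.1 Producing uncertified sets

Let $W$ range over the relative c.e. operators, so that $W^G$ ranges over the $G$-c.e. sets. An infinite $G$ is uncertified if it obeys all the requirements

> $R(W,\Gamma)$: if $W^G$ is an infinite subset of $G$, then it does not certify $G$ via $\Gamma$.

**Lemma 2.** *Given $W$, $\Gamma$ and an $\mathcal I$-condition $(D,S)$, the oracle $Z''$ can uniformly find an extension such that every infinite $G$ satisfying it obeys $R(W,\Gamma)$.*

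*Proof.* Let $x=\min S$. Start with $E_0=D\cup\{x\}$ and $t_0=x$. Given $E_k$ and $t_k$, search computably in $S$ for a finite end-extension $E_{k+1}\subseteq D\cup S$ of $E_k$ and a number
$$t_{k+1}\in S\cap W^{E_{k+1}}\quad\text{with}\quad t_{k+1}>t_k.$$
Let $T=\{t_1,t_2,\dots\}\subseteq S_{>x}$. In each of the following cases, $G$ denotes any infinite set satisfying the chosen extension.

**(a) The search for some $E_{k+1},t_{k+1}$ never ends.** Take $(E_k,S_{>E_k})$. Then $W^G$ contains no element of $S$ above $t_k$. Since $G\subseteq D\cup S$, the set $W^G$ is not an infinite subset of $G$.

**(b) $T$ is infinite and $x\in\Gamma(T)$.** Choose $k$ with $x\in\Gamma(\{t_1,\dots,t_k\})$, and take $(E_k,S_{>E_k})$. Then $x\in G$ and $t_1,\dots,t_k\in (W^G)_{>x}$. So (1) fails at $x$ for $B=W^G$.

**(c) $T$ is infinite and $x\notin\Gamma(T)$.** The set $T$ is listed in increasing order, so $T\le_T S$ uniformly. Take $(D,T)$. Then $x\notin G$ and $G_{>x}\subseteq T$. So (1) fails at $x$ for every $B\subseteq G$.

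The oracle $S''$ decides which case holds and finds $k$ in cases (a) and (b). Hence $Z''$ can compute a code for the extension. ∎

**Corollary 3.** *There is an uncertified $\Delta^0_3$ set. Moreover, every $3$-$\mathcal I$-generic is uncertified.*

*Proof.* Work over $\mathit{COMP}$. Starting from $(\emptyset,\omega)$, apply Lemma 2 to each pair $(W,\Gamma)$ in turn. After each application, move the least element of the reservoir into the stem. The union of the stems is infinite, is computable in $\emptyset''$, and obeys every requirement.

Now let $\mathcal I$ be arbitrary and fix $W,\Gamma$. The extensions produced by Lemma 2 form a dense collection that is c.e. in $Z''$, hence $\Sigma^0_3(Z)$. Every $3$-$\mathcal I$-generic meets it. ∎

### 3.2 Subsets of an uncertified set

Fix a set $G$. Say that $(D,S)$ *refutes* a Turing functional $\Phi$ if, for some $x$, either

- $\Phi^D(x){\downarrow}\ne G(x)$, or
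- $\Phi^{D\cup F}(x){\uparrow}$ for every finite $F\subseteq S$.

In either case, $\Phi^H\ne G$ for every infinite $H$ satisfying $(D,S)$.

**Lemma 4.** *Let $G$ be uncertified, and let $(D,S)$ be a condition with $S\subseteq G$ and $S\le_T G$. Every $\Phi$ is refuted by some extension of $(D,S)$ whose reservoir is a tail of $S$.*

*Proof.* Consider the enumeration operator
$$\Gamma(X)=\{x:\Phi^{D\cup F}(x){\downarrow}=0\text{ for some finite }F\subseteq X_{>D}\}.$$
Since $G$ is uncertified, (1) fails for $B=S$ at some $x$. Look at the computations $\Phi^{D\cup F}(x)$ for finite $F\subseteq S_{>x}$. If at least one converged, and all convergent ones gave $G(x)$, then (1) would hold at $x$.

So either none converges, and $(D,S_{>x})$ refutes $\Phi$, or some $F$ gives the wrong value, and $(D\cup F,S_{>F})$ refutes $\Phi$. ∎

**Proof of Theorem A.** Let $G$ be an uncertified $\Delta^0_3$ set, and let $B\subseteq G$ be infinite and $G$-computable. Starting from $(\emptyset,B)$, use Lemma 4 to refute each functional in turn. After each step, move the least element of the reservoir into the stem.

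The union $H$ of the stems is an infinite subset of $B$ that does not compute $G$. If $B\equiv_T G$, then $H$ does not compute $B$, so $B$ is not introreducible. ∎

**Proof of Theorem B.** In both cases $G$ is uncertified, by Corollary 3. Let $H\subseteq G$ be $3$-$[G]$-generic, so that $H$ satisfies $(\emptyset,G)$. Fix $\Phi$.

The exact pair for $[G]$ computes $G$, so the $[G]$-conditions refuting $\Phi$ form a $\Sigma^0_3$ collection relative to that pair. By Lemma 4 this collection is dense below $(\emptyset,G)$. By Fact 1, $H$ meets it, and so $\Phi^H\ne G$. ∎

*Remark.* The subsets $H$ built in [2] for Theorem A are also $\Delta^0_3$, and the same can be arranged here. Our construction of $H$ is computable in $G'$. To ensure $G'\le_T\emptyset''$ in Corollary 3, add the usual step at stage $i$: pass from $(D,S)$ to $(D\cup F,S_{>F})$ if some finite $F\subseteq S$ has $\Phi_i^{D\cup F}(i){\downarrow}$.

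## 4. Proof of Theorem C

This section is independent of Section 3. Let $p_X(0)<p_X(1)<\cdots$ list the elements of $X$. If $X$ is finite, put $p_X(i)=\infty$ for $i\ge|X|$.

### 4.1 Every number names an extension

Given a condition $q=(D,S)$ and a function $h:\omega\to\omega$, define an extension $q*h$ as follows. Go through $S$ in increasing order: skip $h(1)$ elements and keep one, skip $h(2)$ elements and keep one, and so on. Add the first $h(0)$ kept elements to $D$, and let the other kept elements be the new reservoir.

If $q$ is computable, its computable extensions are exactly the conditions $q*h$ with $h$ computable.

Next we use a set $X$, finite or infinite, as a clock for the $e$-th partial computable function:
$$h_e^X(y)=\begin{cases}\varphi_e(y)&\text{if, for all }z\le y,\ \varphi_e(z)\text{ halts in fewer than }p_X(e+z)\text{ steps},\\ 0&\text{otherwise.}\end{cases}$$
Call the condition in the first line the *test at $y$*. The definition gives three properties.

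1. Every $h_e^X$ is computable, since it equals $\varphi_e$ or is eventually $0$.
2. For infinite $X$, the function $h_e^X$ is uniformly computable from $e$ and $X$. For finite $F$, the oracle $\emptyset''$ finds an index for $h_e^F$ by asking whether, and where, the test first fails.
3. For finite $F$, every computable function is $h_e^F$ for some $e$. Indeed, by padding it has an index $e\ge|F|$.

Say that an $\mathcal I$-condition $(F,T)$ *settles* $e$ if $h_e^{F\cup T}=h_e^F$. By property 2, this is decidable in $Z''$.

**Lemma 5.**

*(a) If $(F,T)$ settles $e$, then $h_e^X=h_e^F$ for every finite or infinite $X$ satisfying $(F,T)$. In particular, every extension of $(F,T)$ settles $e$.*

*(b) Every $\mathcal I$-condition $(F,T)$ has an extension $(F,T')$, with the same stem, that settles $e$.*

*Proof.* (a) We have $p_{F\cup T}\le p_X\le p_F$. If the test at $y$ passes for $X$, it passes for $F$, so $h_e^X(y)=h_e^F(y)$. If it fails for $X$, it fails for $F\cup T$, so $h_e^X(y)=0=h_e^{F\cup T}(y)=h_e^F(y)$.

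(b) Let $t(z)$ be the running time of $\varphi_e(z)$ if $\varphi_e(0),\dots,\varphi_e(z)$ all halt, and let $t(z)=0$ otherwise. This function is computable, because either $\varphi_e$ is total or $t$ is eventually $0$. Choose an infinite $T$-computable $T'\subseteq T$ so sparse that
$$p_{F\cup T'}(e+z)>t(z)\quad\text{whenever }e+z\ge|F|.$$
Then exactly the same tests pass for $F\cup T'$ as for $F$. ∎

For a finite sequence $\sigma=(e_0,\dots,e_{j-1})$, put
$$q(\sigma,X)=(\emptyset,\omega)*h_{e_0}^X*\cdots*h_{e_{j-1}}^X,$$
with the operations performed from left to right. By property 1, this is a computable condition for all $\sigma$ and $X$. For finite $X$, the oracle $\emptyset''$ finds a code for it.

### 4.2 The reduction

Fix $n\ge3$. For all $c$ and $k$, let $\mathcal C_{\langle c,k\rangle}$ be the collection of computable conditions having a code in the $c$-th $\Sigma^0_n$ set. For a finite sequence $\sigma$ and a finite set $F$, let
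$$\psi(\sigma,F)=\text{the least }e\text{ such that }q(\sigma^\frown e,F)\in\mathcal C_{|\sigma|},$$
with value $0$ if there is no such $e$.

The function $\psi$ is total and arithmetical. By repeated use of the limit lemma, there are $m\ge1$ and a total computable $g$ such that
$$\psi(\sigma,F)=\lim_{s_1}\cdots\lim_{s_m}g(\sigma,F,s_1,\dots,s_m),$$
with all the limits existing. Given $\sigma$ and $F$, every infinite set therefore contains $s_1<\dots<s_m$ with
$$g(\sigma,F,s_1,\dots,s_m)=\psi(\sigma,F).\tag{2}$$
To find them, choose $s_1$ large enough, then $s_2$ large enough, and so on.

To each finite set $F$ whose size is a multiple of $m$ we computably assign a sequence $\sigma_F$ of length $|F|/m$. Let $\sigma_\emptyset$ be empty. If $F'$ end-extends $F$ by the block $s_1<\dots<s_m$, put
$$\sigma_{F'}=\sigma_F{}^\frown g(\sigma_F,F,s_1,\dots,s_m).$$

Now let $G$ be $n$-$\mathcal I$-generic, and let $G_j$ consist of its first $jm$ elements. The conditions $q(\sigma_{G_j},G)$, for $j\in\omega$, form a descending sequence. Let $E$ be the union of their stems. Then $E$ satisfies all of these conditions. By property 2, $G$ can list $E$ in increasing order, so $E\le_T G$.

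### 4.3 The set $E$ is $n$-$\mathit{COMP}$-generic

Call an $\mathcal I$-condition $(F,T)$ *ready* if $m$ divides $|F|$ and $(F,T)$ settles every entry of $\sigma_F$. Readiness is decidable in $Z''$. If $G$ satisfies a ready condition $(F,T)$, then $F$ is one of the $G_j$, and Lemma 5(a) gives $q(\sigma_F,G)=q(\sigma_F,F)$. Hence
$$G\text{ satisfies a ready }(F,T)\ \Longrightarrow\ E\text{ satisfies }q(\sigma_F,F).\tag{3}$$

Fix a $\Sigma^0_n$ collection $\mathcal C=\mathcal C_{\langle c,0\rangle}$ of computable conditions, and let
$$\mathcal C^*=\{(F,T)\text{ ready}:q(\sigma_F,F)\in\mathcal C\}.$$
Since $n\ge3$ and $\emptyset''$ finds a code for $q(\sigma_F,F)$, this collection is $\Sigma^0_n(Z)$. If $G$ meets $\mathcal C^*$, then $E$ meets $\mathcal C$ by (3).

Otherwise $G$ satisfies some $p$ with no extension in $\mathcal C^*$. The ready conditions with $|F|=\langle c,k\rangle\cdot m$ for some $k$ form a $\Sigma^0_3(Z)$ collection. It is dense: enlarge the stem to a suitable size, then apply Lemma 5(b) to each entry of $\sigma_F$. By Fact 1, $G$ satisfies such a condition $(F,T)\le p$. Note that $\mathcal C_{|\sigma_F|}=\mathcal C$.

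We claim that $q(\sigma_F,F)$ has no extension in $\mathcal C$. Suppose it has one. By property 3, that extension is $q(\sigma_F{}^\frown e,F)$ for some $e$. Take the least $e$ with
$$q(\sigma_F{}^\frown e,F)\in\mathcal C,$$
so that $e=\psi(\sigma_F,F)$. By Lemma 5, thin $T$ to $T'$ so that $(F,T')$ settles $e$ as well as the entries of $\sigma_F$. By (2), we can add a block of $m$ elements of $T'$ to $F$ to obtain $F'$ with $\sigma_{F'}=\sigma_F{}^\frown e$.

By Lemma 5(a), the condition $(F',T'_{>F'})$ is ready, and
$$q(\sigma_{F'},F')=q(\sigma_F{}^\frown e,F)\in\mathcal C.$$
Thus $p$ has an extension in $\mathcal C^*$, a contradiction.

The claim and (3) show that $E$ avoids $\mathcal C$. So $E$ meets or avoids every $\Sigma^0_n$ collection of computable conditions, which proves Theorem C. ∎
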